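\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ie}{{\em i.e.}}
\def\t{\theta}
\def\e{\varepsilon}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\Zset{\mathbb{Z}}

\title{The hybrid Thompson-braid monoid embeds in its group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the hybrid $H^+$ of Thompson's monoid and of the braid monoid, defined by Dehornoy and Tesson in [{\em Garside combinatorics for Thompson's monoid $F^+$ and a hybrid with the braid monoid $B^+_\infty$}, Algebr. Comb. \textbf{2} (2019), 683--709], embeds in the group $H$ with the same presentation. The proof unfolds the generators of $H$ over Thompson's group $F$, and then turns all the relations into commutations by a change of variables.

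We then show that every finitely generated subgroup of the kernel of the natural morphism $H\to F$ embeds in a right-angled Artin-Tits group. As a consequence, $H$ is locally indicable, hence torsion-free and left-orderable. We also solve the word problem of $H$ in polynomial time, and find non-abelian free subgroups in $H$.
\end{abstract}

\maketitle

\section*{Introduction.}

In 2018, Dehornoy and Tesson introduced a monoid $H^+$ in which distant generators satisfy the relations of Thompson's group $F$, and consecutive generators satisfy a braid relation with one shifted index \cite{DT}. They proved that $H^+$ is cancellative, gave it a normal form, and worked out the combinatorics of its simple elements. The group $H$ with the same presentation stayed out of reach: they describe it as ``essentially mysterious'', and their results do not decide whether $H^+$ embeds in it. Thompson's monoid and the braid monoid embed in their groups by Ore's theorem, but this theorem does not apply here, since two elements of $H^+$ need not have a common multiple. The same difficulty arises for Artin-Tits monoids of non-spherical type, where it was overcome by Paris \cite{P}. To our knowledge, the case of $H^+$ has remained open, and so has the word problem for $H$.

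Our first result is that $H^+$ embeds in $H$ (theorem \ref{embedding}). We read words as paths in the Cayley graph of $F$, and we label the edges of this graph by elements of right-angled Artin-Tits groups. Labellings of this kind are known for diagram groups, by work of Guba and Sapir \cite{GS} and of Genevois \cite{Ge}, and for cube complexes, by work of Crisp and Wiest \cite{CW} and of Haglund and Wise \cite{HW}. In those settings the relations are squares and each edge is labelled by a generator. Here some relations are hexagons, and the new point is a change of variables after which they become commutations as well.

We then show that suitable labels detect all the non-trivial elements of $H$ (theorem \ref{faithful}). It follows that $H$ maps onto $F$ with a kernel whose finitely generated subgroups embed in right-angled Artin-Tits groups, that $H$ is locally indicable, and that its word problem is solvable in polynomial time.

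\section{Preliminaries.}

\subsection{Generalities on right-angled Artin-Tits groups.}\mbox{}\medskip

Let $S$ be the vertex set of a finite simple graph. The associated {\em right-angled Artin-Tits group\/} $A$ is generated by $S$, with one relation $st=ts$ for each pair of adjacent vertices. For $T\subseteq S$, killing the generators outside $T$ gives a retraction of $A$ onto $\langle T\rangle$. Hence $\langle T\rangle$ is the right-angled Artin-Tits group of the subgraph induced on $T$.

\begin{nota}
For $s\in S$, we denote by $O(s)$ the subgroup generated by $S\setminus\{s\}$, and by $C(s)$ the subgroup generated by the vertices adjacent to $s$. Thus $C(s)\subseteq O(t)$ whenever $t$ is not adjacent to $s$.
\end{nota}

\begin{lem}\label{britton}
Let $s\in S$, $u\in O(s)$ and $\e=\pm1$. If $s^{-\e}us^{\e}\in O(s)$, then $u\in C(s)$.
\end{lem}

\begin{proof}
The presentation of $A$ is that of an HNN extension of $O(s)$ whose stable letter $s$ centralizes $C(s)$. The statement is then a case of Britton's lemma \cite[Ch.~IV, \S~2]{LS}.
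\end{proof}

We will also need the following known facts, in section \ref{group} only.

\begin{prop}\label{raag}
Let $A$ be as above.
\begin{enumerate}
\item\label{raag1} A word on $S^{\pm1}$ represents $1$ if and only if it can be transformed into the empty word by deleting factors $s^{\e}s^{-\e}$ and by replacing factors $s^{\e}t^{\eta}$, where $s$ and $t$ are adjacent, with $t^{\eta}s^{\e}$ {\em \cite{Gr,S}}.
\item\label{raag2} The group $A$ is residually torsion-free nilpotent {\em \cite{DK}}.
\item\label{raag3} Two elements of $A$ that do not commute generate a free group of rank two {\em \cite{Ba}}.
\end{enumerate}
\end{prop}

\subsection{Generalities on Thompson's group.}\mbox{}\medskip

For $i\geqslant1$, let $f_i$ be the homeomorphism of $[0,\infty)$ which is the identity on $[0,i-1]$, has slope $1/2$ on $[i-1,i+1]$, and is $t\mapsto t-1$ on $[i+1,\infty)$. The group generated by the $f_i$, with product $gh=g\circ h$, is {\em Thompson's group\/} $F$ (see \cite{CFP} for an introduction). Its elements are increasing and piecewise affine, with finitely many pieces, and their slopes are integral powers of $2$.

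\begin{defn}[nodes]
A {\em node\/} is a continuous, increasing, piecewise affine map $I:[0,1]\to[0,\infty)$, with finitely many pieces, whose slopes are integral powers of $2$. We use the following notations:
\begin{itemize}
\item $a(I)=I(0)$ and $b(I)=I(1)$ are the {\em left\/} and {\em right ends\/} of $I$, and $|I|=[a(I),b(I)]$ is its {\em interval},
\item the {\em level\/} $e(I)$ is the integer such that the slope of $I$ at $1$ is $2^{-e(I)}$,
\item $I^-$ and $I^+$ are the nodes $t\mapsto I(t/2)$ and $t\mapsto I((1+t)/2)$,
\item $I^{(0)}=I$, and $I^{(k+1)}=(I^{(k)})^+$ for $k\geqslant0$.
\end{itemize}
\end{defn}

Note that $I$ is determined by the pair $(I^-,I^+)$. The nodes $I^{(k)}$ all have right end $b(I)$, their intervals are strictly decreasing, and $e(I^{(k)})=e(I)+k$. Moreover, $I^{(k)}$ is affine for all large $k$.

\begin{defn}[leaves]
For $g\in F$ and $i\geqslant1$, the {\em $i$-th leaf\/} of $g$ is the node $t\mapsto g(i-1+t)$.
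\end{defn}

An element of $F$ is determined by its leaves, whose intervals tile $[0,\infty)$ from left to right. If $I$ is the $i$-th leaf of $g$, then the list of leaves of $gf_i$ is obtained from that of $g$ by replacing $I$ with $I^-,\,I^+$. We say that $I$ has been {\em split}. Conversely, if the leaves of $g$ of ranks $i$ and $i+1$ are $I^-$ and $I^+$, then the list of leaves of $gf_i^{-1}$ is obtained by replacing them with $I$. This description is the one that underlies the cube complex of $F$ studied by Farley \cite{F}.

\section{The hybrid monoid --- The work of Dehornoy and Tesson.}

In this section, we recall from \cite{DT} the monoid $H^+$ and its reduced words, and we express them in terms of nodes.

\subsection{Definitions.}\mbox{}\medskip

\begin{defn}[{\cite{DT}}]\label{defH}
We denote by $H^+$ the monoid, and by $H$ the group, with generators $\t_1,\t_2,\ldots$ and relations
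\[
\begin{array}{rcll}
\t_j\t_i&=&\t_i\t_{j+1}&\textrm{ for } i\geqslant 1 \textrm{ and } j\geqslant i+2,\\[2pt]
\t_{i+1}\t_i\t_{i+1}&=&\t_i\t_{i+1}\t_{i+3}&\textrm{ for } i\geqslant1.
\end{array}
\]
\end{defn}

The relations are homogeneous, so two positive words that are equal in $H$ have the same length.

\subsection{Words as paths.}\mbox{}\medskip

Consider the oriented graph with vertex set $F$ and with an edge from $g$ to $gf_i$ for all $g\in F$ and $i\geqslant1$. The {\em node\/} of this edge is the $i$-th leaf of $g$. An edge is determined by its node and its origin, and also by its node and its terminus.

Once an origin is chosen, words on the letters $\t_i^{\pm1}$ correspond bijectively to paths in this graph. Positive words correspond to {\em positive paths}, \ie{} paths that follow the orientation. We denote a positive path by the sequence $(I_1,\ldots,I_n)$ of the nodes it splits. Along a positive path, a leaf remains a leaf until it is split, and the tiling by the leaves only gets finer. In particular, each $|I_k|$ is contained in the interval of a leaf of the origin, and a node that has been split never becomes a leaf again.

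Let $I$ and $J$ be the leaves of ranks $i<j$ of some $g\in F$. Then $b(I)<a(J)$ if $j\geqslant i+2$, and $b(I)=a(J)$ if $j=i+1$. Read from $g$, the two sides of the relations of definition \ref{defH} are therefore the following paths:
\begin{enumerate}
\item[(R1)] $(J,I)$ and $(I,J)$, where $b(I)<a(J)$,
\item[(R2)] $(J,I,I^+)$ and $(I,I^+,J)$, where $b(I)=a(J)$.
\end{enumerate}
In each case, the two paths lead to the same list of leaves, hence to the same vertex. So $\t_i\mapsto f_i$ defines a surjective morphism $\pi:H\to F$. We denote by $K$ its kernel. A word represents an element of $K$ if and only if its path is closed.

\begin{defn}
Two paths $\gamma$ and $\gamma'$ are {\em equivalent}, which we write $\gamma\sim\gamma'$, if they have the same origin and if their words are equal in $H$.
\end{defn}

In other words, $\gamma\sim\gamma'$ when one can pass from $\gamma$ to $\gamma'$ by inserting or deleting backtracks and by exchanging the two sides of (R1) or (R2).

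\subsection{Reduced paths.}\mbox{}\medskip

\begin{defn}[{\cite{DT}}]
A positive word is {\em reduced\/} if it has no factor $\t_i\t_{j+1}$ with $j\geqslant i+2$, and no factor $\t_i\t_{i+1}\t_{i+3}$. A positive path is {\em reduced\/} if its word is.
\end{defn}

Thus a positive path is reduced if and only if it has no factor $(I,J)$ with $b(I)<a(J)$, and no factor $(I,I^+,J)$ with $b(I)=a(J)$. Indeed, in such a factor $|J|$ is not contained in $|I|$, so $J$ is already a leaf when $I$ is split. Note that the factors of a reduced path are reduced.

\begin{lem}[{\cite{DT}}]\label{existence}
Every element of $H^+$ is represented by a reduced word.
\end{lem}

\begin{proof}
In each relation of definition \ref{defH}, the sum of the indices is smaller on the left than on the right. So a representative with minimal sum of indices is reduced.
\end{proof}

\section{The monoid $H^+$ and right-angled Artin-Tits groups.}

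In subsection \ref{labels}, we attach to each path an element of a right-angled Artin-Tits group, which only depends on the equivalence class of the path. In subsection \ref{theembedding}, we show that these elements distinguish the reduced paths, and we deduce that $H^+$ embeds in $H$.

\subsection{Labels.}\label{labels}\mbox{}\medskip

We look for elements $x_I$ of a group, one for each node $I$, that satisfy the relations (R1) and (R2). The second one says that $x_J$ commutes with $x_Ix_{I^+}$, so we take the products $y_I=x_Ix_{I^+}$ as new variables. To recover the $x_I$ from them, we need one more variable for each right end.

\begin{defn}\label{defA}
Let $\N$ be a finite set of nodes, and set $P(\N)=\{b(I)\mid I\in\N\}$. We denote by $A_\N$ the right-angled Artin-Tits group with generators $y_I$, $I\in\N$, and $z_p$, $p\in P(\N)$, whose adjacent pairs are the following:
\begin{itemize}
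\item $y_I$ and $y_J$, if $b(I)\leqslant a(J)$ or $b(J)\leqslant a(I)$,
\item $z_p$ and $y_I$, if $p\notin|I|$,
\item $z_p$ and $z_q$, if $p\neq q$.
\end{itemize}
We set $y_I=1$ for the nodes $I\notin\N$, and $z_p=1$ for $p\notin P(\N)$.
\end{defn}

Recall that $|I|$ is a closed interval. So a generator $y_I$ is not adjacent to a generator $z_p$ when $p$ is one of the two ends of $I$.

\begin{defn}[labels]\label{defx}
For a node $I$, let $n(I)$ be the least integer $n\geqslant0$ such that $I^{(k)}\notin\N$ for all $k\geqslant n$. We define $x_I\in A_\N$ by induction on $n(I)$:
\[
x_I=z_{b(I)}^{(-1)^{e(I)}}\ \textrm{ if } n(I)=0,\qquad x_I=y_I\,x_{I^+}^{-1}\ \textrm{ if } n(I)>0.
\]
The {\em label\/} $\lambda_\N(\gamma)$ of a path $\gamma$ is the product, taken along $\gamma$, of a factor $x_I$ for each edge of node $I$ crossed positively, and of a factor $x_I^{-1}$ for each edge of node $I$ crossed negatively.
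\end{defn}

\begin{lem}\label{propx}
Let $\N$ be a finite set of nodes, and let $I$ and $J$ be arbitrary nodes.
\begin{enumerate}
\item\label{x1} We have $x_Ix_{I^+}=y_I$.
\item\label{x2} The element $x_I$ lies in the subgroup generated by $z_{b(I)}$ and the $y_{I^{(k)}}$, $k\geqslant0$. For $p\in P(\N)$, the exponent sum of $z_p$ in $x_I$ is $(-1)^{e(I)}$ if $b(I)=p$, and is $0$ otherwise.
\item\label{x3} If $b(I)<a(J)$, then $x_J$ commutes with $x_I$. If $b(I)=a(J)$, then $x_J$ commutes with $x_Ix_{I^+}$.
\item\label{x4} If $\M\subseteq\N$, then the retraction $A_\N\to A_\M$ sends $\lambda_\N(\gamma)$ to $\lambda_\M(\gamma)$, for every path $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (\ref{x1}) is the definition if $n(I)>0$, and both of its sides are trivial if $n(I)=0$. Assertion (\ref{x2}) follows by induction on $n(I)$.

Let us show (\ref{x3}), and assume $b(I)\leqslant a(J)$. For all $k,\,l\geqslant0$, we have
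\[
b(I^{(k)})=b(I)\leqslant a(J)\leqslant a(J^{(l)})<b(J).
\]
So $y_{I^{(k)}}$ commutes with $y_{J^{(l)}}$ and with $z_{b(J)}$, hence with $x_J$. For $k=0$, this gives the second claim. If $b(I)<a(J)$, then $z_{b(I)}$ also commutes with all the $y_{J^{(l)}}$ and with $z_{b(J)}$, whence the first claim.

Finally, the retraction of (\ref{x4}) sends each of the elements $y_I$ and $z_p$ of $A_\N$ to the element of $A_\M$ with the same name. So it does the same for $x_{I^{(k)}}$ when $k$ is large, and then for $x_I$, by (\ref{x1}) and a descending induction on $k$.
\end{proof}

\begin{prop}\label{invariance}
If $\gamma\sim\gamma'$, then $\lambda_\N(\gamma)=\lambda_\N(\gamma')$ for every finite set of nodes $\N$.
\end{prop}

\begin{proof}
Backtracks have trivial labels, and the two sides of (R1) or (R2) have the same label by lemma \ref{propx} (\ref{x3}).
\end{proof}

\subsection{The embedding of $H^+$ in $H$.}\label{theembedding}\mbox{}\medskip

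The following lemma is the main step. It says that, in a reduced path, the label records the impossibility of moving a node $J$ to the front across nodes lying to its left.

\begin{lem}\label{key}
Let $(I_1,\ldots,I_n,J)$ be a reduced path, with $n\geqslant1$. Set $p=a(J)$, and assume that $b(I_k)\leqslant p$ for $1\leqslant k\leqslant n$. Let $\N$ be a finite set of nodes containing $I_1,\ldots,I_n$. Then $p\in P(\N)$ and $\lambda_\N(I_1,\ldots,I_n)\notin O(z_p)$.
\end{lem}

\begin{proof}
We argue by induction on $n$. The path $(I_n,J)$ is reduced, so $b(I_n)=p$, whence $p\in P(\N)$. Write
\[
\gamma=(I_1,\ldots,I_n)=(\omega_0,L_1,\omega_1,L_2,\ldots,\omega_{m-1},L_m),
\]
where $L_1,\ldots,L_m$ are the nodes of $\gamma$ with right end $p$, and where the $\omega_r$ are possibly empty sequences of nodes with right ends smaller than $p$. Splitting a node of some $\omega_r$ neither creates nor removes a leaf with right end $p$. Hence $L_{r+1}$ is a leaf all along $\omega_r$, and we get that:
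\begin{enumerate}
\item[(a)] $L_{r+1}=L_r^+$ for $1\leqslant r<m$,
\item[(b)] every node $N$ of $\omega_r$ satisfies $b(N)\leqslant a(L_{r+1})$, for $0\leqslant r<m$.
\end{enumerate}

Suppose that $m$ is odd, which covers the case $n=1$. By (a), the levels of the $L_r$ are consecutive integers. By lemma \ref{propx} (\ref{x2}), the exponent sum of $z_p$ in $\lambda_\N(\gamma)$ is then $\pm1$, and we are done.

Suppose now that $m$ is even, and set $L=L_m$ and $q=a(L)$. The sequence $\omega_{m-1}$ is not empty, since otherwise our reduced path would end with $(L_{m-1},L_{m-1}^+,J)$. Let $\M$ be the set formed by $L$ and by the nodes of $\N$ whose right end is not $p$. The retraction $A_\N\to A_\M$ maps the subgroup $O(z_p)$ of $A_\N$ into the subgroup $O(z_p)$ of $A_\M$. So, by lemma \ref{propx} (\ref{x4}), it is enough to prove that $\lambda_\M(\gamma)\notin O(z_p)$. From now on, we compute in $A_\M$.

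We have $n(L^+)=0$, whence $x_L=y_Lz_p^{\e}$ for some $\e=\pm1$. For $r<m$ we have $y_{L_r}=1$, so (a) and lemma \ref{propx} (\ref{x1}) give $x_{L_r}=x_L^{(-1)^{m-r}}$. By (b), every node $N$ of $\omega_0,\ldots,\omega_{m-2}$ satisfies $b(N)\leqslant a(L_{m-1})<a(L)$, so $x_N$ commutes with $x_L$. Since $m$ is even, we obtain
\[
\lambda_\M(\gamma)=u\,x_L^{-1}\,v\,x_L=u\,z_p^{-\e}\,(y_L^{-1}v\,y_L)\,z_p^{\e},
\]
where $u=\lambda_\M(\omega_0)\cdots\lambda_\M(\omega_{m-2})$ and $v=\lambda_\M(\omega_{m-1})$. The nodes of the $\omega_r$ have right ends smaller than $p$, so $u$ and $v$ lie in $O(z_p)\cap O(y_L)$ by lemma \ref{propx} (\ref{x2}).

Assume that $\lambda_\M(\gamma)\in O(z_p)$. Lemma \ref{britton}, applied to the generator $z_p$, gives
\[
y_L^{-1}v\,y_L\in C(z_p)\subseteq O(y_L).
\]
The same lemma, applied to the generator $y_L$, then gives $v\in C(y_L)$. On the other hand, by (b), the induction hypothesis applies to the reduced path $(\omega_{m-1},L)$ and to the set $\M$. It shows that $q\in P(\M)$ and that $v\notin O(z_q)$. But $q$ is an end of $L$, so $C(y_L)\subseteq O(z_q)$, a contradiction.
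\end{proof}

We conclude by the usual scheme of injectivity proofs for monoids (see for example \cite{C,P}): we show that the two words begin with the same letter, and we cancel it.

\begin{thm}\label{embedding}
Two reduced words that are equal in $H$ are identical. In particular, the canonical morphism $H^+\to H$ is injective.
\end{thm}

\begin{proof}
The second assertion follows from the first one and from lemma \ref{existence}. Let $\gamma$ and $\gamma'$ be equivalent reduced paths, with origin $g$. They have the same length, and we show by induction on this length that $\gamma=\gamma'$. We may assume that they are not empty. If they begin with the same edge, we remove it and apply the induction hypothesis. So assume that $\gamma$ begins with $I$ and $\gamma'$ with $J$, where $I\neq J$. These are two leaves of $g$, and by symmetry we may assume that $b(I)\leqslant a(J)$.

Since $\gamma'$ splits $J$, the node $J$ is not a leaf of the common terminus of the two paths. So $\gamma$ splits $J$ too, and we can write
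\[
\gamma=(\omega,J,\delta),\qquad \gamma'=(J,\delta'),
\]
where $\omega$ begins with $I$, and where $J$ occurs in none of $\omega$, $\delta$ and $\delta'$. The node $J$ is a leaf all along $\omega$, so each node $N$ of $\omega$ satisfies either $b(N)\leqslant a(J)$ or $b(J)\leqslant a(N)$. The first node of $\omega$ is of the first kind. A node $N$ of the first kind cannot be immediately followed by a node $N'$ of the second kind, since we would have $b(N)<a(N')$ and $\gamma$ is reduced. Hence all the nodes of $\omega$ are of the first kind.

Let $\N$ be the set of the nodes of $\gamma$ and $\gamma'$, and set $p=a(J)$. By lemma \ref{key}, we have $p\in P(\N)$ and $\lambda_\N(\omega)\notin O(z_p)$.

Let $N\in\N\setminus\{J\}$. The interval $|N|$ is contained in the interval of a leaf of $g$, so it cannot strictly contain $|J|$. Hence no $N^{(k)}$ is equal to $J$, and $x_N\in O(y_J)$ by lemma \ref{propx} (\ref{x2}). Likewise, $x_J=y_Jx_{J^+}^{-1}$ with $x_{J^+}\in O(y_J)$. The equality $\lambda_\N(\gamma)=\lambda_\N(\gamma')$ of proposition \ref{invariance} thus reads
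\[
\lambda_\N(\omega)\,y_J\,c=y_J\,c',\qquad\textrm{with } \lambda_\N(\omega),\,c,\,c'\in O(y_J).
\]
By lemma \ref{britton}, we get $\lambda_\N(\omega)\in C(y_J)$. Since $p$ is an end of $J$, we have $C(y_J)\subseteq O(z_p)$, a contradiction.
\end{proof}

\begin{rem}On the work of Dehornoy and Tesson \cite{DT}.
\begin{enumerate}
\item We have used neither the uniqueness of reduced representatives in $H^+$ nor the cancellativity of $H^+$. Both are proved in \cite{DT}, and both are recovered from theorem \ref{embedding}.
\item Our labels also show the failure of Ore's condition. Let $I$ and $J$ be the first two leaves of the identity. If $\t_1\t_3$ and $\t_2$ had a common right multiple in $H^+$, we would get two equivalent positive paths $(I,J,\delta)$ and $(J,\delta')$. The last paragraph of the above proof would then give $x_I\in O(z_1)$, whereas the exponent sum of $z_1$ in $x_I$ is $1$.
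\end{enumerate}
\end{rem}

\section{The group $H$.}\label{group}

The labels $\lambda_\N$ may forget a part of the information when $\N$ is small, and we took advantage of this in the proof of lemma \ref{key}. In subsection \ref{saturated}, we introduce sets $\N$ for which nothing is lost. We draw the consequences for the group $H$ in subsection \ref{consequences}.

\subsection{Saturated sets of nodes.}\label{saturated}\mbox{}\medskip

\begin{defn}\label{defsat}
A finite set of nodes $\N$ is {\em saturated\/} if there is an even integer $E$ such that:
\begin{enumerate}
\item\label{sat1} every node of $\N$ has level smaller than $E$,
\item\label{sat2} for every $I\in\N$, either $I^+\in\N$, or $I^+$ is affine of level $E$,
\item\label{sat3} two distinct points of $P(\N)$ are at distance greater than $2^{-E}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{saturation}
Every finite set of nodes $\N_0$ is contained in a saturated one.
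\end{lem}

\begin{proof}
Choose an even integer $E$ so large that condition (\ref{sat3}) holds for $P(\N_0)$ and that, for all $I\in\N_0$, we have $E>e(I)$ and the node $I^{(E-e(I))}$ is affine. The set $\N=\{I^{(k)}\mid I\in\N_0,\ 0\leqslant k<E-e(I)\}$ then satisfies $P(\N)=P(\N_0)$ and is saturated.
\end{proof}

Until the end of this subsection, we fix a saturated set $\N$ and an integer $E$ as in definition \ref{defsat}. For $p\in P(\N)$, we denote by $T_p$ the affine node of level $E$ with right end $p$, so that $|T_p|=[p-2^{-E},p]$. By condition (\ref{sat1}) and since $E$ is even, we have $x_{T_p}=z_p$.

\begin{defn}[moves]
For $I\in\N$, a {\em move of type\/} $y_I$ is a positive path $(I,I^+)$. For $p\in P(\N)$, a {\em move of type\/} $z_p$ is a positive path $(T_p)$. The reverse of a move of type $s$ is a {\em move of type\/} $s^{-1}$. For a generator $s$ of $A_\N$, we set $N_s=I$ if $s=y_I$, and $N_s=T_p$ if $s=z_p$.
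\end{defn}

The label of a move is its type. A move is determined by its type and its origin, and also by its type and its terminus. For a generator $s$, a move of type $s$ replaces the leaf $N_s$ with two or three consecutive leaves that tile $|N_s|$. These leaves only depend on $s$, and we call them the {\em block\/} of $s$.

\begin{lem}\label{tomoves}
Every path whose nodes all lie in $\N$ is equivalent to a concatenation of moves.
\end{lem}

\begin{proof}
It is enough to treat a single edge with node $I\in\N\cup\{T_p\mid p\in P(\N)\}$, and we do so by descending induction on $e(I)$. If $I=T_p$, the edge is a move. If $I\in\N$, the edge is equivalent to the move $(I,I^+)$ followed by the reverse of an edge with node $I^+$. The induction hypothesis applies to this last edge by condition (\ref{sat2}).
\end{proof}

\begin{lem}\label{exchange}
Let $s$ and $t$ be adjacent generators of $A_\N$, and let $\e,\,\eta=\pm1$. A move of type $s^{\e}$ followed by a move of type $t^{\eta}$ is equivalent to a move of type $t^{\eta}$ followed by a move of type $s^{\e}$.
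\end{lem}

\begin{proof}
Let us first compare the two intervals $|N_s|$ and $|N_t|$. If $s$ and $t$ are of the form $y_I$ and $y_J$, these intervals have disjoint interiors by definition \ref{defA}. In the other cases, they are disjoint. Indeed, for $z_p$ and $z_q$, this follows from condition (\ref{sat3}). For $z_p$ and $y_I$, it is clear if $p<a(I)$, and it follows from condition (\ref{sat3}) if $p>b(I)$, since $b(I)\in P(\N)$.

Let $h\in F$ have both $N_s$ and $N_t$ among its leaves. Starting from $h$, we can perform moves of types $s$ and $t$ in either order, and the two resulting paths are equivalent. This follows from (R1) when the two intervals are disjoint. Otherwise, the generators are $y_I$ and $y_J$ with $b(I)=a(J)<a(J^+)$, and we get
\[
(I,I^+,J,J^+)\sim(J,I,I^+,J^+)\sim(J,J^+,I,I^+),
\]
by (R2) and then by (R1) applied twice. We call the figure formed by these four moves the {\em square at\/} $h$.

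It remains to see that the two given moves are consecutive sides of such a square, for the other two sides then provide the required path. Let $g$, $g'$ and $g''$ be the successive ends of the given moves.
\begin{itemize}
\item If $(\e,\eta)=(1,1)$, then $N_t$ is a leaf of $g'$ outside the block of $s$, hence a leaf of $g$. We take $h=g$.
\item If $(\e,\eta)=(-1,-1)$, we take $h=g''$, for the same reason.
\item If $(\e,\eta)=(-1,1)$, we take $h=g'$.
\item If $(\e,\eta)=(1,-1)$, then the blocks of $s$ and of $t$ both occur in $g'$, and they have no leaf in common. So the block of $t$ occurs in $g$. Replacing it with $N_t$ gives the list of leaves of an element $h\in F$, of the form $gf_i^{-1}$ or $g(f_if_{i+1})^{-1}$. Both $N_s$ and $N_t$ are leaves of $h$, and comparing leaves shows that the other three corners of the square at $h$ are $g$, $g'$ and $g''$.\qedhere
\end{itemize}
\end{proof}

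We can now conclude as in the local isometry criterion of \cite{CW,HW}.

\begin{thm}\label{faithful}
Let $\N$ be a saturated set of nodes, and let $\gamma$ be a path whose nodes all lie in $\N$. Then the word of $\gamma$ represents $1$ in $H$ if and only if $\lambda_\N(\gamma)=1$.
\end{thm}

\begin{proof}
The condition is necessary by proposition \ref{invariance}. Conversely, assume that $\lambda_\N(\gamma)=1$. By lemma \ref{tomoves} and proposition \ref{invariance}, we may assume that $\gamma$ is a concatenation of moves. Their types form a word that represents $1$ in $A_\N$, so this word can be emptied by the two operations of proposition \ref{raag} (\ref{raag1}). Each of these operations can be carried out on the moves without changing the equivalence class of the path. For a deletion, this is because two consecutive moves of inverse types are the reverse of each other. For an exchange, this is lemma \ref{exchange}. Hence $\gamma$ is equivalent to the empty path.
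\end{proof}

\subsection{Some properties of $H$.}\label{consequences}\mbox{}\medskip

\subsubsection{The kernel of $H\to F$.}\mbox{}\medskip

\begin{thm}\label{kernel}
Every finitely generated subgroup of $K$ embeds in a finitely generated right-angled Artin-Tits group.
\end{thm}

\begin{proof}
Let $G\subseteq K$ be generated by the elements represented by closed paths $\gamma_1,\ldots,\gamma_r$ based at the identity of $F$. By lemma \ref{saturation}, there is a saturated set $\N$ containing all their nodes. By proposition \ref{invariance}, $\lambda_\N$ induces a morphism $K\to A_\N$. Every element of $G$ is represented by a concatenation of the $\gamma_i$ and of their reverses, and the nodes of such a path lie in $\N$. So this morphism is injective on $G$ by theorem \ref{faithful}.
\end{proof}

Recall that a group is {\em locally indicable\/} if each of its non-trivial finitely generated subgroups maps onto $\Zset$. Such a group is torsion-free, and it is left-orderable by \cite{BH}.

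\begin{cor}
The group $H$ is locally indicable, hence torsion-free and left-orderable.
\end{cor}

\begin{proof}
Let $G$ be a non-trivial finitely generated subgroup of $H$. If $G\subseteq K$, then theorem \ref{kernel} and proposition \ref{raag} (\ref{raag2}) show that $G$ has a non-trivial finitely generated torsion-free nilpotent quotient, and such a group maps onto $\Zset$. Otherwise, let $c\geqslant0$ be the largest real number such that $\pi(G)$ fixes $[0,c]$ pointwise. The logarithm in base $2$ of the right derivative at $c$ defines a morphism $\pi(G)\to\Zset$. It is not trivial, since otherwise the finitely many generators of $\pi(G)$ would all fix a larger interval.
\end{proof}

\begin{prop}
The elements $d_1=\t_2\t_1(\t_1\t_3)^{-1}$ and $d_2=\t_3\t_2(\t_2\t_4)^{-1}$ lie in $K$ and generate a free group of rank two. In particular, $H$ is not amenable.
\end{prop}

\begin{proof}
Let $\N=\{I_1,I_2,I_3\}$ be the set of the first three leaves of the identity. Then $x_{I_k}=y_{I_k}z_k$ for $k=1,2,3$. For $k=1,2$, the path of $d_k$ goes out along $(I_{k+1},I_k)$ and comes back along the reverse of $(I_k,I_{k+1})$. So it is closed, and its label is $x_{I_{k+1}}x_{I_k}x_{I_{k+1}}^{-1}x_{I_k}^{-1}$.

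Set $y=y_{I_2}$ and $y'=y_{I_3}$, and kill the generators $y_{I_1}$ and $z_3$. Since $y$ and $y'$ commute, the two labels become $y\alpha y^{-1}$ and $y\beta y^{-1}$, where
\[
\alpha=z_1y^{-1}z_1^{-1}y,\qquad \beta=y'z_2y'^{-1}z_2^{-1}.
\]
The pairs $\{z_1,y\}$, $\{y,z_2\}$ and $\{z_2,y'\}$ are not adjacent. So, in the word
\[
\alpha\beta\alpha^{-1}\beta^{-1}=z_1y^{-1}z_1^{-1}y\cdot y'z_2y'^{-1}z_2^{-1}\cdot y^{-1}z_1yz_1^{-1}\cdot z_2y'z_2^{-1}y'^{-1},
\]
any two occurrences of a generator are separated by an occurrence of another generator which is not adjacent to it. The exchanges of proposition \ref{raag} (\ref{raag1}) preserve this property, so no deletion ever becomes possible, and $\alpha\beta\neq\beta\alpha$. By proposition \ref{raag} (\ref{raag3}), $\alpha$ and $\beta$ freely generate a free group, and hence so do $d_1$ and $d_2$.
\end{proof}

\subsubsection{The word problem.}\mbox{}\medskip

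Since $\t_{j+1}=\t_1^{-1}\t_j\t_1$ for $j\geqslant3$, the group $H$ is generated by $\t_1$, $\t_2$ and $\t_3$.

\begin{thm}
The word problem of the finitely generated group $H$ is solvable in polynomial time.
\end{thm}

\begin{proof}
Consider a word of length $n$ on $\t_1^{\pm1},\,\t_2^{\pm1},\,\t_3^{\pm1}$. Let $\gamma$ be its path starting from the identity, and let $\N_0$ be the set of the nodes of $\gamma$.

Each $f_i^{\pm1}$ has at most two breakpoints, which are integers, and it maps the points of $2^{-k}\Zset$ into $2^{-k-1}\Zset$ for all $k\geqslant0$. So each vertex $g$ of $\gamma$ has at most $2n$ breakpoints. These breakpoints and the values of $g$ at the integers lie in $2^{-n}\Zset$, and the slopes of $g$ lie between $2^{-n}$ and $2^n$. It follows that $P(\N_0)\subseteq2^{-n}\Zset$ and that, for every $I\in\N_0$, we have $-n\leqslant e(I)\leqslant n$ and the node $I^{(k)}$ is affine for all $k\geqslant n$.

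We may therefore take $E=2n+2$ in the proof of lemma \ref{saturation}. This gives a saturated set $\N\supseteq\N_0$ with $O(n^2)$ elements. Each of them is described by $O(n)$ dyadic numbers with $O(n)$ digits, so $\N$ and the graph of $A_\N$ can be computed in polynomial time. Definition \ref{defx} then expresses $\lambda_\N(\gamma)$ as a word of length $O(n^2)$ on the generators of $A_\N$.

By theorem \ref{faithful}, it remains to decide whether this word represents $1$. For that, we delete, as long as possible, a pair of inverse letters $s^{\e}$, $s^{-\e}$ separated only by letters adjacent to $s$. This takes polynomial time. Exchanges cannot create such a pair when there is none, so proposition \ref{raag} (\ref{raag1}) shows that the word represents $1$ if and only if the result is empty.
\end{proof}

\end{document}
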